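# A short proof of the communication bounds for distributed $\ell_p$-regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Lin and Woodruff determined the communication complexity of least squares regression on additively shared data, and gave upper and lower bounds for $\ell_p$-regression. We give a short proof of these results from textbook facts. It uses no singularity estimate for random matrices, no previous Gap-Hamming bound, no direct-sum theorem and no Lewis weights. For $1<p<2$ it also improves the leading term of the upper bound from $sd^2/\varepsilon$ to the optimal $sd^2$.

## 1. Introduction

There are $s\ge2$ servers, each with a two-way link to a coordinator. Server $i$ holds $A^i\in\mathbb Z^{n\times d}$ and $b^i\in\mathbb Z^n$, where $n\ge d$ and all entries have absolute value at most $M\le\mathrm{poly}(nd)$. Put $A=\sum_iA^i$ and $b=\sum_ib^i$. Given $0<\varepsilon\le1$, the coordinator must output $x$ with
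$$\|Ax-b\|_p\le(1+\varepsilon)\min_{x'}\|Ax'-b\|_p .$$

Randomness is public, and the cost of a protocol is the worst-case total number of bits sent. Time counts unit-cost operations on real numbers, and $\mathrm{nnz}$ is the total number of nonzero input entries. Constants may depend on $p$, and $\tilde O$ hides powers of $\log(snd/\varepsilon)$.

**Theorem.**

**(a)** Even for $M=1$, every protocol with success probability $2/3$ costs
$$\Omega\big(sd^2+s\min\{n,d/\varepsilon^2\}\big)\ \text{ if }0<p\le1,\qquad \Omega\big(sd^2+s\min\{n,d/\varepsilon\}\big)\ \text{ if }1<p\le2 .$$

**(b)** For $p=2$ there is a protocol with cost $\tilde O(sd^2+sd/\varepsilon)$ and time $O(\mathrm{nnz}+s\,\mathrm{poly}(d/\varepsilon))$.

**(c)** For $1<p<2$ there is a protocol with cost $\tilde O(sd^2+s/\varepsilon^{O(1)})$ and time $O(\mathrm{nnz}\cdot d/\varepsilon^{O(1)}+s\,\mathrm{poly}(d/\varepsilon))$.

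Both protocols succeed with probability $0.95$. Changing constants gives any fixed probability below 1.

### Previous results and what is new

The best bounds I know in this model are those of Li, Lin and Woodruff [LLW]. The more restrictive row-partition model is studied in [WZ, VWW, G+]. Parts (a) and (b) are due to [LLW], as is (c) with the larger cost $\tilde O(sd^2/\varepsilon+sd/\varepsilon^{O(1)})$. Their hard instances have $\Theta(d/\varepsilon^2)$ or $\Theta(d/\varepsilon)$ rows. The minimum in (a) makes this explicit and also covers smaller $n$.

The main contribution here is the simpler proof.

| Bound | Ingredients in [LLW] | Ingredients here |
|---|---|---|
| $\Omega(sd^2)$ | Tikhomirov's singularity theorem, a random family of matrices, a count of posterior weights | One explicit linear system |
| $\Omega(sd/\varepsilon^2)$ and $\Omega(sd/\varepsilon)$ | Information complexity of Gap-Hamming, a direct-sum theorem | One covariance computation (Lemma 1) |
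| Upper bound, $p=2$ | Sketching, preconditioned gradient descent | The same approach |
| Upper bound, $1<p<2$ | A stable sketch analysed by moments, well-conditioned bases and nets; distributed Lewis weights; an $\tilde O(d/\varepsilon)$ sampling theorem | The same sketch analysed by the VC theorem; gradient descent with the preconditioner used for $p=2$ |

The bound in (c) is also new. It closes the factor-$1/\varepsilon$ gap for $d\ge\mathrm{poly}(1/\varepsilon)$ raised in the first open problem of [LLW]. Our protocol for (c) uses more rounds than theirs; their theorems do not restrict rounds.

### Standard facts

We write $\|\cdot\|$ for the Euclidean norm and $H$ for entropy in bits. The lower bounds use basic information theory [CT], including Fano's inequality and the fact that Gaussians maximize differential entropy for a given covariance. The upper bounds use three further facts.

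**(F1) Euclidean sketches** [Wo, §2.1; Ve, §4.6]. Fix a subspace of dimension at most $d+1$. Let $S$ be a *sign matrix* with $m\ge Cd$ rows, meaning that its entries are independent and uniform in $\{\pm m^{-1/2}\}$. With probability $0.99$, $\frac23\|v\|\le\|Sv\|\le\frac43\|v\|$ on the subspace. CountSketch, which has one random $\pm1$ per column, achieves factors $1\pm\varepsilon$ with $O(d^2/\varepsilon^2)$ rows and the same probability.

**(F2) The VC theorem** [Ve, §8.3]. Take $m$ independent samples from any distribution on $\mathbb R^{d+1}$. With probability $0.99$, every halfspace has empirical measure within $C\sqrt{d/m}$ of its true measure.

**(F3) Stable laws** [Zo]. For $1<p<2$ there is a nonzero symmetric random variable $\theta$ with $\Pr(|\theta|>\tau)=O(\tau^{-p})$ whose independent copies satisfy $\sum_lv_l\theta_l\sim\|v\|_p\,\theta$ for every $v$.

Let $\Pi_i$ be the transcript on link $i$. As usual, it is the transcript of a two-party protocol between server $i$ and everyone else. In particular it is prefix-free. So, under any input distribution, a deterministic protocol costs at least $\sum_iH(\Pi_i)$. Bounding one link at a time is the idea behind symmetrization [PVZ], which [LLW] also use.

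## 2. The lower bound $\Omega(sd^2)$

Let $k=\lceil d/2\rceil$, and let $B^1,\dots,B^s\in\{0,1\}^{k\times k}$ be independent and uniform. Set $u_0=1$ and consider this system in the $2k-1$ unknowns $u_1,\dots,u_{k-1},v_1,\dots,v_k$:
$$u_j=2u_{j-1}\quad(1\le j<k),\qquad v=\Big(\sum_iB^i\Big)(u_0,\dots,u_{k-1})^{\mathsf T}.$$
Server $i$ holds the coefficients coming from $B^i$. Servers 1 and 2 also hold the fixed coefficients, with 2 split as $1+1$. Pad with zeros to size $n\times d$.

The system is consistent, so a correct output solves it exactly. Fix the coins so that the error probability on this distribution is at most $1/3$.

The transcript $\Pi_i$ and the matrices $B^l$ with $l\ne i$ determine the output. When it is correct, they determine $B^i(1,2,\dots,2^{k-1})^{\mathsf T}$. The binary expansions of the entries of this vector are the rows of $B^i$. By Fano's inequality,
$$H(\Pi_i)\ge k^2-H(\tfrac13,\tfrac23)-\tfrac13\log_2(2^{k^2}-1)\ge0.08\,k^2 .$$
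Summing over $i$ gives $\Omega(sd^2)$. ∎

## 3. The lower bounds that depend on $\varepsilon$

### 3.1 A two-party inequality

**Lemma 1.** Let a finite set $I$ be partitioned into possibly empty sets $I_1,\dots,I_d$. Alice and Bob hold independent uniform $a,b\in\{\pm1\}^I$. Put $Y_j=\sum_{l\in I_j}a_lb_l$. If they run a deterministic protocol with transcript $\Pi$, after which Bob outputs $\sigma\in\{\pm1\}^d$, then
$$\mathbb E\sum_j\sigma_jY_j\le2\sqrt{d\,(H(\Pi)+d)} .$$

*Proof.* Write $a=\operatorname{sgn}g$ and $b=\operatorname{sgn}g'$ for independent standard Gaussian vectors $g,g'$. Put $G_j=\langle g_{I_j},g'_{I_j}\rangle$ and $\Gamma=(\Pi,\sigma)$. Each value of $\Gamma$ corresponds to a rectangle of inputs, so $g$ and $g'$ remain independent given $\Gamma$.

For nonempty $I_j$, let $\mu_j,\mu_j'$ and $P_j,P_j'$ be the means and covariance matrices of $g_{I_j},g'_{I_j}$ given $\Gamma$. The conditional laws have densities, so $P_j,P_j'$ are positive definite and $P_jP_j'$ has positive eigenvalues. Conditional independence, followed by $\lambda\ge1+\ln\lambda$ for each eigenvalue, gives
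$$\operatorname{Var}(G_j\mid\Gamma)=\operatorname{tr}(P_jP_j')+\mu_j^{\mathsf T}P_j'\mu_j+\mu_j'^{\mathsf T}P_j\mu_j'\ \ge\ |I_j|+\ln\det(P_jP_j').$$

Let $h$ denote differential entropy in nats. Subadditivity and Gaussian maximum entropy give
$$|I|\ln(2\pi e)-(\ln2)H(\Gamma)=h(g,g'\mid\Gamma)\le|I|\ln(2\pi e)+\tfrac12\,\mathbb E\sum_j\ln\det(P_jP_j').$$
Since $\mathbb EG_j^2=|I_j|$, the two displays imply
$$\sum_j\mathbb E\big[\mathbb E[G_j\mid\Gamma]^2\big]=|I|-\sum_j\mathbb E\operatorname{Var}(G_j\mid\Gamma)\le(2\ln2)H(\Gamma).\tag{1}$$

Finally, $\mathbb E[G_j\mid a,b]=\frac2\pi Y_j$. By Cauchy–Schwarz,
$$\mathbb E\sum_j\sigma_jY_j=\frac\pi2\,\mathbb E\sum_j\sigma_j\,\mathbb E[G_j\mid\Gamma]\le\frac\pi2\sqrt{(2\ln2)\,d\,H(\Gamma)}\le2\sqrt{d\,(H(\Pi)+d)}.\qquad∎$$

*Credit.* Lemma 1 is a many-copy form of the Gap-Hamming lower bound of Chakrabarti and Regev [CR], which was simplified in [Vi, Sh]. Second moments on rectangles appear in [Vi], and variance given the transcript in [SY]. For one block, (1) is an infinitesimal form of an inequality that [HLPS] prove by strong data processing. Bounding entropy through conditional covariances is familiar from Gaussian common information; see [Yu].

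### 3.2 Proof of (a)

The block-diagonal instance below is that of [LLW], who build on [MMWY].

**Parameters.** Let $q=1$ if $p\le1$ and $q=2$ otherwise, and put $\eta=(6\varepsilon)^{1/q}$. Let $K$ be an odd constant such that, on every input, a majority of $K$ independent runs of the protocol succeed with probability at least $0.99$. Set
$$k=\big\lfloor\min\{n/d,\ (100K\eta)^{-2}\}\big\rfloor .$$
If $k$ is bounded by an absolute constant, Section 2 already proves (a). So assume that $k$ is large. We must prove the bound $\Omega(sdk)$.

**The instance.** Take independent uniform $a,b\in\{\pm1\}^{dk}$, cut into $d$ blocks of length $k$. Column $j$ of $A$ equals $a$ on block $j$ and is zero elsewhere. Pad with zero rows.

For $s\ge3$, let $t=\lfloor(s-1)/2\rfloor$. Give servers $1,\dots,t$ independent uniform masks $\rho^1,\dots,\rho^t\in\{\pm1\}^{dk}$. By a fixed rule, split $a-\sum_i\rho^i$ into $\{-1,0,1\}$-vectors among the other $s-t\ge t+1$ servers. For $s=2$, take $t=1$ and $\rho^1=a$ instead. Each server arranges its vector in the same pattern as $A$, and server $s$ also holds $b$.

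**A solution predicts signs.** Let $Z_j$ be the inner product of $a$ and $b$ on block $j$. Then $\|Ax-b\|_p^p=\sum_jf_j(x_j)$, where
$$f_j(\xi)=\frac{k+Z_j}2\,|1-\xi|^p+\frac{k-Z_j}2\,|1+\xi|^p .$$
Put $\kappa=\min\{1,2^{p-1}\}$. If $\xi Z_j\le0$, then
$$f_j(\xi)\ge\tfrac k2\big(|1-\xi|^p+|1+\xi|^p\big)\ge\kappa k .$$
On the other hand,
$$\min f_j\le\kappa k\big(1-\tfrac12|Z_j/k|^q\big).$$
For $p\le1$, this follows by taking $\xi=\operatorname{sgn}Z_j$, with $\operatorname{sgn}0=1$. For $p>1$, take $\xi=Z_j/k$; Jensen's inequality gives $f_j(\xi)\le k(1-\xi^2)^{p/2}\le k(1-\xi^2/2)$.

For a correct output $x$, the sum $\sum_jf_j(x_j)$ exceeds its minimum by at most $3\varepsilon\kappa kd$. Hence $\sum_{j:\,x_jZ_j\le0}|Z_j/k|^q\le6\varepsilon d$, and Hölder's inequality gives
$$\sum_{j:\,x_jZ_j\le0}|Z_j|\le\eta kd.\tag{2}$$

Run the protocol $K$ times, and let $\sigma_j$ be the majority of the signs of $x_j$. If most runs succeed, every $j$ with $\sigma_jZ_j<0$ occurs in (2) for some successful run. By the central limit theorem, $\mathbb E|Z_j|/\sqrt k\to\sqrt{2/\pi}>0.79$. Thus, for large $k$,
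$$\mathbb E\sum_j\sigma_jZ_j\ge0.98\sum_j\mathbb E|Z_j|-2K\eta kd\ge0.75\,d\sqrt k.\tag{3}$$
Fix the coins of this repeated protocol so that (3) still holds.

**Every masked link is expensive.** Fix $i\le t$ and let $I=\{l:a_l=\rho^i_l\}$. Let $Y_j$ be the part of the sum $Z_j$ that comes from $I$. Each coordinate lies outside $I$ with probability at most $1/2$, and $b$ is independent of $(a,I)$. So $\mathbb E(Z_j-Y_j)^2\le k/2$, and (3) gives
$$\mathbb E\sum_j\sigma_jY_j\ge(0.75-2^{-1/2})\,d\sqrt k\ge0.04\,d\sqrt k .$$

Condition on $a-\rho^i$, which determines $I$, on the other masks, and on $b$ outside $I$. Then $a_I$ and $b_I$ are independent and uniform. The input of server $i$ is a function of $a_I$, and all other inputs are functions of $b_I$.

Lemma 1 therefore applies, with server $i$ as Alice and everyone else as Bob. Average over the conditioning, using concavity of the square root and the fact that conditioning reduces entropy:
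$$0.04\,d\sqrt k\le2\sqrt{d\,(H(\Pi_i)+d)} .$$
So $H(\Pi_i)\ge dk/2500-d=\Omega(dk)$. Summing over the $t\ge s/4$ masked links and dividing by $K$ gives $\Omega(sdk)$. Together with Section 2, this proves (a). ∎

## 4. The upper bounds

Both protocols sketch the instance to few rows and then run gradient descent. By rescaling $\varepsilon$, we may assume that $\varepsilon\le1/20$ and aim for ratio $1+O(\varepsilon)$.

### 4.1 Instances with few rows

**Lemma 2.** Let $1<r\le2$. Suppose the servers hold integer shares of an instance $(B,c)$ with $d$ columns and $m\ge d$ rows, where $m$ and all entries are bounded by $\mathrm{poly}(nd/\varepsilon)$. With probability $0.99$, the coordinator can find a $(1+\varepsilon)$-approximate minimizer of $\|Bx-c\|_r$ with cost $\tilde O(sd^2+smN)$ and time $s\,\mathrm{poly}(m/\varepsilon)$, where
$$N=O(\log(1/\varepsilon))\ \text{ if }r=2,\qquad N=O(m^{2/r-1}/\varepsilon^2)\ \text{ if }r<2 .$$

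Preconditioning by a sketch goes back to [RT]. Sending only the "middle bits" of numbers is an idea used in [G+].

*Proof.* **Preconditioning.** Let $S$ be $\frac32$ times a sign matrix with $O(d)$ rows. By (F1), we may assume $\|v\|\le\|Sv\|\le2\|v\|$ on the column span of $[B\ c]$. Each server sends $S[B^i\ c^i]$, which is an integer matrix up to a public scalar, and the coordinator broadcasts the sum. This costs $\tilde O(sd^2)$.

Everyone now computes the same three objects locally:

- a minimizer $x_0$ of $\|S(Bx-c)\|$;
- the minimum value $\Delta$;
- a matrix $R$ such that the columns of $SBR$ form an orthonormal basis of the column span of $SB$.

If $\Delta=0$, then $Bx_0=c$ and we are done. Otherwise put
$$U=BR,\qquad w=(Bx_0-c)/\Delta,\qquad V=[U\ w].$$
Each server can compute its additive share $V^i$ of $V$. Since $U$ and $B$ have the same column span, the substitution $x=x_0+\Delta Ry$ reduces the problem to minimizing $f(y)=\|Uy+w\|_r$. Let $y^*$ be a minimizer and $f^*=f(y^*)$.

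By the normal equations, $SV$ has orthonormal columns. Hence, for all $\xi$ and $y$,
$$\tfrac12\|\xi\|\le\|V\xi\|\le\|\xi\|,\qquad\|(y,1)\|\le2f(y).\tag{4}$$

**Approximate products.** Put $L=m^{1/r-1/2}$ and $\delta=\varepsilon/(2L)$. We claim that the coordinator can obtain any product $V\xi$ or $V^{\mathsf T}\xi$, with error at most $\delta\|\xi\|$, at cost $\tilde O(sm)$.

Assume $\|\xi\|=1$ and let $J=\lceil(s+1)\sqrt m/\delta\rceil$. The coordinator rounds $J\xi$ towards zero to an integer vector $\xi'$ and broadcasts it. Server $i$ returns $\lfloor V^i\xi'\rfloor$ modulo $2J+2s+1$. However large the shares are, (4) shows that the entries of $\sum_i\lfloor V^i\xi'\rfloor$ lie in $[-J-s,J+s]$. The residues therefore determine this sum, which is within $(s+1)\sqrt m\le\delta J$ of $JV\xi$. The transpose is handled in the same way.

Both iterations below start at $y=0$ and use two products per step. The first product is an approximation $\tilde z$ of $z=Uy+w=V(y,1)$.

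**The case $r=2$.** Obtain an approximation $g$ of $U^{\mathsf T}\tilde z$, and replace $y$ by $y-g$.

Let $D=\|y-y^*\|$. By (4), $\|(y^*,1)\|\le2f(0)\le2$. Hence $g$ is within $3\delta\|(y,1)\|\le3\delta(D+2)$ of $U^{\mathsf T}z=U^{\mathsf T}U(y-y^*)$. Also $\|I-U^{\mathsf T}U\|\le\frac34$. The new distance to $y^*$ is therefore at most
$$\tfrac34D+3\delta(D+2)\le\tfrac78D+3\varepsilon .$$
After $O(\log(1/\varepsilon))$ steps, $D=O(\varepsilon)$. Since $f(y)\le f^*+D$ and $f^*\ge\frac12$, the ratio is $1+O(\varepsilon)$.

**The case $r<2$.** Let $\tilde f=\|\tilde z\|_r$ and $u_l=\operatorname{sgn}(\tilde z_l)(|\tilde z_l|/\tilde f)^{r-1}$. Then $u$ is a unit vector in the norm dual to $\ell_r$, with $\langle u,\tilde z\rangle=\tilde f$ and $\|u\|\le L$. Obtain an approximation $g$ of $U^{\mathsf T}u$, and update
$$y\leftarrow y-\frac{\varepsilon\tilde f}{4L^2}\,g .$$

Write $f=f(y)$ for the value before the update. By (4) and the choice of $\delta$,
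$$\|\tilde z-z\|_r\le\varepsilon f,\qquad\|g-U^{\mathsf T}u\|\le\varepsilon/2,\qquad\|g\|\le2L,\qquad\|y-y^*\|\le4f .$$
It follows that
$$\langle g,y-y^*\rangle\ge\langle u,z\rangle-\langle u,Uy^*+w\rangle-2\varepsilon f\ge(1-4\varepsilon)f-f^* .$$

Call $y$ *bad* if $f^*\le(1-6\varepsilon)f$. At a bad point the last expression is at least $2\varepsilon f\ge\varepsilon\tilde f$. So the update decreases $\|y-y^*\|^2$ by at least
$$\frac{\varepsilon^2\tilde f^2}{2L^2}-\frac{\varepsilon^2\tilde f^2}{4L^2}\ge\frac{\varepsilon^2(f^*)^2}{16L^2}.$$
Initially this squared distance is $\|y^*\|^2<4(f^*)^2$. Hence one of the first $\lceil64L^2/\varepsilon^2\rceil$ iterates is not bad. Since $|\tilde f-f|\le\varepsilon f$ at every step, the iterate with the smallest $\tilde f$ has ratio $1+O(\varepsilon)$.

In both cases, all local work is linear algebra and entrywise operations in dimension $O(m)$, which gives the time bound. ∎

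### 4.2 Proof of (b)

Each server first applies a common CountSketch with $O(d^2/\varepsilon^2)$ rows. By (F1), this preserves all residual norms up to factors $1\pm\varepsilon$. Call the new instance $(A,b)$ again. The servers then apply a common sign matrix $T$ with $m=\lceil Cd/\varepsilon\rceil$ rows, and run Lemma 2 with $r=2$ on $\sqrt m\,(TA,Tb)$. The cost and time are as claimed.

Correctness follows by Sarlós's argument [Sa]. Let $z$ be the optimal residual, and let the columns of $Q$ be an orthonormal basis of the column span of $A$. Since $Q^{\mathsf T}z=0$, expanding the square gives
$$\mathbb E\|Q^{\mathsf T}T^{\mathsf T}Tz\|^2\le d\|z\|^2/m .$$
By Markov's inequality, $\|Q^{\mathsf T}T^{\mathsf T}Tz\|\le\sqrt\varepsilon\,\|z\|$ with probability $0.99$.

Write the residual of the output as $z+Qy$. Then $\|T(z+Qy)\|^2\le(1+3\varepsilon)\|Tz\|^2$. Expanding and applying (F1) to $T$ gives
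$$\tfrac49\|y\|^2-2\sqrt\varepsilon\,\|z\|\,\|y\|\le6\varepsilon\|z\|^2 .$$
So $\|y\|^2=O(\varepsilon)\|z\|^2$, and $\|z+Qy\|^2=\|z\|^2+\|y\|^2\le(1+O(\varepsilon))\|z\|^2$. We used four events, each failing with probability at most $0.01$. ∎

### 4.3 Proof of (c)

We use the $p$-stable sketch of [LLW], and analyse it by integrating VC estimates, as in Koltchinskii and Mendelson [KM].

Let $r=(1+p)/2$. Scale $\theta$ in (F3) so that $X=|\theta|^r$ has mean 1. The tail bound gives $\mathbb E(X-\Lambda)_+=O(\Lambda^{1-p/r})$, which is at most $\varepsilon$ for some $1\le\Lambda\le\varepsilon^{-O(1)}$. Let $T$ be an $m\times n$ matrix of independent copies of $\theta$, with $m=\lceil Cd\Lambda^2/\varepsilon^2\rceil$. Let $\mathcal L$ be the column span of $[A\ b]$.

For $v\in\mathcal L$ with $\|v\|_p=1$, each $X_l(v)=|(Tv)_l|^r$ is distributed as $X$. For $\tau>0$, the event $X_l(v)>\tau$ says that the projection of row $l$ onto $\mathcal L$ lies in one of two disjoint halfspaces. By (F2), with probability $0.99$, simultaneously for all such $v$ and $\tau$,
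$$\Big|\tfrac1m\#\{l:X_l(v)>\tau\}-\Pr(X>\tau)\Big|\le\varepsilon/\Lambda .$$
Integrating over $0<\tau<\Lambda$ gives
$$\Big|\tfrac1m\sum_l\min\{X_l(v),\Lambda\}-1\Big|\le2\varepsilon .\tag{5}$$

Let $z$ be an optimal $\ell_p$ residual. If $z\neq0$, Markov's inequality for the single vector $v=z/\|z\|_p$ gives, with probability $0.99$,
$$\tfrac1m\sum_l(X_l(v)-\Lambda)_+\le100\varepsilon.\tag{6}$$

Round the entries of $T$ to multiples of $\varepsilon/n$, obtaining $T'$. This changes each coordinate of $Tv$ by at most $\varepsilon\|v\|_p$. So (5) and (6) imply
$$m^{-1/r}\|T'v\|_r\ge(1-3\varepsilon)\|v\|_p\quad(v\in\mathcal L),\qquad m^{-1/r}\|T'z\|_r\le(1+103\varepsilon)\|z\|_p .$$
Every $(1+\varepsilon)$-approximate minimizer of $\|T'(Ax-b)\|_r$ therefore has ratio $1+O(\varepsilon)$ for the original problem.

Since $\mathbb E|\theta|\le1$, all entries of $T$ have absolute value at most $100mn$ with probability $0.99$. The protocol aborts otherwise. Now Lemma 2 applies to the integer instance $(n/\varepsilon)(T'A,T'b)$. Its cost is $\tilde O(sd^2+sm^{2/r}/\varepsilon^2)$. For some constant $\gamma=\gamma(p)$, Young's inequality gives
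$$m^{2/r}/\varepsilon^2=O\big(d^{2/r}\varepsilon^{-\gamma}\big)=O\big(d^2+\varepsilon^{-\gamma r/(r-1)}\big).$$
Thus the cost is $\tilde O(sd^2+s/\varepsilon^{O(1)})$. The time is $O(m\cdot\mathrm{nnz}+s\,\mathrm{poly}(d/\varepsilon))$, and the failure probability is at most $0.04$. ∎

## References

- [CR] A. Chakrabarti, O. Regev. An optimal lower bound on the communication complexity of Gap-Hamming-Distance. *SIAM J. Comput.*, 2012.
- [CT] T. Cover, J. Thomas. *Elements of Information Theory*, 2nd ed. Wiley, 2006.
- [G+] M. Ghadiri, Y. T. Lee, S. Padmanabhan, W. Swartworth, D. Woodruff, G. Ye. Improving the bit complexity of communication for distributed convex optimization. STOC 2024.
- [HLPS] U. Hadar, J. Liu, Y. Polyanskiy, O. Shayevitz. Communication complexity of estimating correlations. STOC 2019.
- [KM] V. Koltchinskii, S. Mendelson. Bounding the smallest singular value of a random matrix without concentration. *IMRN*, 2015.
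- [LLW] Y. Li, H. Lin, D. Woodruff. $\ell_p$-regression in the arbitrary partition model of communication. COLT 2023. arXiv:2307.05117.
- [MMWY] C. Musco, C. Musco, D. Woodruff, T. Yasuda. Active linear regression for $\ell_p$ norms and beyond. FOCS 2022.
- [PVZ] J. Phillips, E. Verbin, Q. Zhang. Lower bounds for number-in-hand multiparty communication complexity, made easy. *SIAM J. Comput.*, 2016.
- [RT] V. Rokhlin, M. Tygert. A fast randomized algorithm for overdetermined linear least-squares regression. *PNAS*, 2008.
- [Sa] T. Sarlós. Improved approximation algorithms for large matrices via random projections. FOCS 2006.
- [Sh] A. Sherstov. The communication complexity of gap Hamming distance. *Theory of Computing*, 2012.
- [SY] P. Sawettamalya, H. Yu. Gap-majority lemmas in communication complexity. arXiv:2607.07396.
- [Ve] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
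- [Vi] T. Vidick. A concentration inequality for the overlap of a vector on a large set. ECCC TR11-051.
- [VWW] S. Vempala, R. Wang, D. Woodruff. The communication complexity of optimization. SODA 2020.
- [Wo] D. Woodruff. Sketching as a tool for numerical linear algebra. *Found. Trends Theor. Comput. Sci.*, 2014.
- [WZ] D. Woodruff, Q. Zhang. Subspace embeddings and $\ell_p$-regression using exponential random variables. COLT 2013.
- [Yu] L. Yu. Exact common information and exact channel synthesis for correlated Gaussian sources. arXiv:2608.26012.
- [Zo] V. Zolotarev. *One-Dimensional Stable Distributions*. AMS, 1986.
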